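\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\res}[1]{{\downarrow}_{#1}}

\title{\bf A Counting Proof of Stability for\\ Intersecting Families of Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a family of perfect matchings of $K_{2n}$ \emph{intersecting} if no two of its members are edge-disjoint. Lindzey proved that for fixed $\epsilon>0$ and large $n$, if such a family has more than $(1-1/\sqrt{e}+\epsilon)(2n-3)!!$ members, then one edge belongs to all of them. This note gives a short, self-contained proof that uses only the pigeonhole principle and inclusion-exclusion. The main step is to show, by the branching argument of Erd\H{o}s and Lov\'asz, that almost every member contains a small cover of the whole family. For large $n$, the same argument also yields the exact threshold and the $t$-intersecting version of the theorem.
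\end{abstract}

\section{Introduction}

Write $\M_{2n}$ for the set of perfect matchings of $K_{2n}$, each viewed as a set of $n$ edges. We call $\F\subseteq\M_{2n}$ \emph{intersecting} if every two of its members share an edge. The obvious examples are the \emph{canonically intersecting families} $\F_{ij}:=\{m\in\M_{2n}: ij\in m\}$, one for each edge $ij$, and the Erd\H{o}s-Ko-Rado theorem for perfect matchings says that no other example is as large.

\begin{theorem}[\cite{MeagherM05,GodsilM15,Lindzey17}]\label{thm:ekr}
An intersecting family in $\M_{2n}$ has at most $(2n-3)!!$ members, and only the families $\F_{ij}$ attain this bound.
\end{theorem}

Our purpose is to give an elementary proof of the corresponding stability theorem. The proof does not assume Theorem~\ref{thm:ekr}.

\begin{theorem}[Lindzey~\cite{Lindzey18a}]\label{thm:main}
Let $\epsilon\in(0,1/\sqrt{e})$ and $n>n(\epsilon)$. If $\F\subseteq\M_{2n}$ is intersecting and $|\F|>(1-1/\sqrt{e}+\epsilon)(2n-3)!!$, then $\F\subseteq\F_{ij}$ for some edge $ij$.
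\end{theorem}

The proof in~\cite{Lindzey18a} is modeled on Ellis' work on permutations~\cite{Ellis12} and has two steps. A key lemma finds an edge that lies in almost all members of $\F$, and a count of derangements then shows that this edge lies in all of them. We keep the second step. The difficulty is in the key lemma, which is obtained there from the representation theory of $S_{2n}$, eigenvalue bounds for two graphs on $\M_{2n}$, and an isoperimetric inequality for a third. Here it takes two paragraphs of counting.

A combinatorial route to results of this kind has since been found by Kupavskii and Zakharov~\cite{KupavskiiZ24}. Their \emph{spread approximation} method discards a small part of the family and describes the rest by small sets. It then uses the spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21} to show that these small sets intersect one another. The recent sharp results of Wen and Lv for permutations~\cite{WenL26} combine this method with covers, and also rely on the spread lemma. Kupavskii~\cite{Kupavskii23} proves stability for uniform set partitions without the approximation step, but for blocks of size at least three, which excludes perfect matchings. See also~\cite{YaoCZ25} for Hilton-Milner-type results on uniform partitions.

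We borrow from~\cite{KupavskiiZ24} the idea of discarding a small remainder. Our small sets, however, are \emph{covers} of $\F$, that is, sets of edges that meet every member. They have the intersection property we need by definition, so the spread lemma plays no role. The remainder is bounded by the classical branching argument of Erd\H{o}s and Lov\'asz~\cite{ErdosL75}. Counting of this type already underlies Meagher and Moura's proof of Theorem~\ref{thm:ekr}~\cite{MeagherM05}. It is usually applied to a family that has no small cover, whereas we apply it to the members that \emph{contain} no small cover.

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:key}. Section~\ref{sec:more} records two by-products. One is the exact form of the theorem, whose bipartite counterpart is in~\cite{Ellis12}. The other is stability for \emph{$t$-intersecting} families, in which every two members share at least $t$ edges. The latter implies the conjecture stated in~\cite{Lindzey18a}, which Lindzey later proved by algebraic means, together with a stability theorem~\cite{Lindzey18b}.

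\section{Combinatorial Preliminaries}

For a family $\F\subseteq\M_{2n}$ and a set of edges $S$, let $\F\res{S}:=\{m\in\F: S\subseteq m\}$, and abbreviate $\F\res{\{ij\}}$ to $\F\res{ij}$. Since $K_{2n}$ has $(2n-1)!!$ perfect matchings, with the convention $(-1)!!=1$, we have
\begin{equation}\label{eq:count}
|\F\res{S}|\leq(2n-2s-1)!!\qquad\text{whenever } |S|=s\leq n.
\end{equation}

A \emph{derangement} of a perfect matching is a perfect matching that shares no edge with it. By inclusion-exclusion, the number $D_{2n}$ of derangements of any member of $\M_{2n}$ satisfies
\[
\frac{D_{2n}}{(2n-1)!!}
=\sum_{s=0}^n(-1)^s\binom{n}{s}\frac{(2n-2s-1)!!}{(2n-1)!!}
=\sum_{s=0}^n\frac{(-1)^s}{s!}\prod_{r=0}^{s-1}\frac{n-r}{2n-2r-1}.
\]
The product lies in $[0,1]$ and tends to $2^{-s}$ for each fixed $s$. Dominated convergence therefore gives the well-known estimate
\begin{equation}\label{eq:der}
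D_{2n}=(1/\sqrt{e}+o(1))(2n-1)!!.
\end{equation}

\begin{lemma}\label{lem:der}
If $m\in\M_{2n}$ and $ij\notin m$, then at most $(2n-3)!!-D_{2(n-1)}$ members of $\F_{ij}$ intersect $m$.
\end{lemma}
\begin{proof}
Extend the $n-2$ edges of $m$ that avoid the vertices $i$ and $j$ to a perfect matching of $K_{2n}-\{i,j\}$. Adding $ij$ to any of its $D_{2(n-1)}$ derangements gives a member of $\F_{ij}$ that shares no edge with $m$.
\end{proof}

\section{Small Covers and the Branching Bound}

From now on $n$ is large, and we set
\[
k:=\lceil(\ln n)^2\rceil,\qquad R:=n^k(2n-2k-1)!!.
\]
Once $k\leq n/4$, we have
\[
\frac{R}{(2n-1)!!}=\prod_{r=0}^{k-1}\frac{n}{2n-2r-1}\leq\left(\frac23\right)^k.
\]
The right-hand side decays faster than any power of $n$, so
\begin{equation}\label{eq:R}
R=o\big((2n-2s-1)!!\big)\qquad\text{for every fixed } s.
\end{equation}
Call a cover of $\F$ \emph{small} if it has fewer than $k$ edges.

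\begin{lemma}[Branching Bound]\label{lem:branch}
If $\F\subseteq\M_{2n}$ is intersecting, then all but at most $R$ of its members contain a small cover of $\F$.
\end{lemma}
\begin{proof}
Let $\B$ consist of the members of $\F$ that contain no small cover of $\F$, and assume that $\B\neq\emptyset$. For $s=0,1,\ldots,k$ we find a set $S$ of $s$ edges such that
\[
|\B\res{S}|\geq|\B|/n^s.
\]
Start with $S=\emptyset$, and suppose that $S$ has been found for some $s<k$. Then $S$ lies in a member of $\B$, so it is not a cover of $\F$. Choose $m\in\F$ with $m\cap S=\emptyset$. Every member of $\B\res{S}$ contains one of the $n$ edges of $m$, so one of these edges lies in at least $|\B\res{S}|/n$ of them. Adding it to $S$ gives the next set. For $s=k$, the bound~\eqref{eq:count} yields $|\B|\leq n^k|\B\res{S}|\leq R$.
\end{proof}

\noindent The bound is useful because each step has only $n$ branches, while fixing an edge divides the number of perfect matchings by about $2n$. In $K_{n,n}$ this factor of two is absent, and the analogous bound $n^k(n-k)!\geq n!$ says nothing. This is why the nonbipartite problem is the easier of the two.

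\section{Proof of the Key Lemma}\label{sec:key}

The following is the key lemma of~\cite{Lindzey18a}, with $R$ in place of the larger error term $O((2n-5)!!)$. We first explain how it gives the theorem.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $c>0$ and $n>n(c)$. If $\F\subseteq\M_{2n}$ is intersecting and $|\F|\geq c(2n-3)!!$, then $|\F\setminus\F\res{ij}|\leq R$ for some edge $ij$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $ij$ be the edge given by the key lemma with $c=1-1/\sqrt{e}$. If some member of $\F$ omits $ij$, then Lemma~\ref{lem:der}, \eqref{eq:der}, and~\eqref{eq:R} give
\[
|\F|\leq|\F\res{ij}|+R\leq(2n-3)!!-D_{2(n-1)}+R=(1-1/\sqrt{e}+o(1))(2n-3)!!.
\]
The $o(1)$ term depends only on $n$, so this is impossible for $n>n(\epsilon)$. Hence $\F\subseteq\F_{ij}$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
By~\eqref{eq:R} and $k^2=o(n)$, we may assume that $|\F|>R$ and $|\F|>k^2(2n-5)!!$. The branching bound then shows that $\F$ has a small cover. Some edge $ij$ of this cover satisfies
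\[
|\F\res{ij}|\geq|\F|/k>k(2n-5)!!.
\]
This edge belongs to \emph{every} small cover $C$ of $\F$. Otherwise, each member of $\F\res{ij}$ would contain both $ij$ and a different edge from $C$, and~\eqref{eq:count} would give $|\F\res{ij}|\leq k(2n-5)!!$. Thus the members of $\F$ that omit $ij$ contain no small cover, and by the branching bound there are at most $R$ of them.
\end{proof}

\section{Two Refinements}\label{sec:more}

Let $ij$ be an edge and let $L$ be a matching of $n-2$ edges in $K_{2n}-\{i,j\}$. Up to relabeling, the example given in~\cite{Lindzey18a} to explain the constant $1-1/\sqrt{e}$ is
\[
\HH_{ij,L}:=\{m\in\F_{ij}: m\cap L\neq\emptyset\}\cup\{m\in\M_{2n}\setminus\F_{ij}: L\subseteq m\}.
\]
For $n\geq4$ this family is intersecting and no edge lies in all of its members. The second set in the union has two elements. Among the members of $\F_{ij}$ that miss $L$, exactly $D_{2(n-2)}$ join the two vertices not covered by $L\cup\{ij\}$, and exactly $D_{2(n-1)}$ do not. Hence $\HH_{ij,L}$ has size
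\[
h_n:=(2n-3)!!-D_{2(n-1)}-D_{2(n-2)}+2=(1-1/\sqrt{e}+o(1))(2n-3)!!.
\]

\begin{theorem}\label{thm:exact}
Let $n$ be sufficiently large, and let $\F\subseteq\M_{2n}$ be an intersecting family that lies in no canonically intersecting family. Then $|\F|\leq h_n$, with equality exactly for the families $\HH_{ij,L}$.
\end{theorem}
\begin{proof}
Suppose that $|\F|\geq h_n$, and let $ij$ be given by the key lemma with $c=1/3$. Choose $m\in\F$ with $ij\notin m$, and let $L$ consist of the $n-2$ edges of $m$ that avoid $i$ and $j$. Every member of $\F\res{ij}$ meets $L$, so $\F\res{ij}\subseteq\HH_{ij,L}$. If all other members of $\F$ contain $L$, then $\F\subseteq\HH_{ij,L}$ and we are done.

Otherwise, some $m'\in\F$ omits both $ij$ and an edge $f\in L$. All $(2n-5)!!$ perfect matchings that contain $ij$ and $f$ belong to $\HH_{ij,L}$, and by~\eqref{eq:count} at most $n(2n-7)!!$ of them meet $m'$. So at least $(n-5)(2n-7)!!$ of them lie outside $\F$. By~\eqref{eq:R},
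\[
|\F|\leq|\F\res{ij}|+R\leq h_n-(n-5)(2n-7)!!+R<h_n,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:t}
Let $t\geq1$, $\epsilon>0$, and $n>n(t,\epsilon)$. If $\F\subseteq\M_{2n}$ is $t$-intersecting and $|\F|>(1-1/\sqrt{e}+\epsilon)(2n-2t-1)!!$, then some $t$ edges belong to every member of $\F$.
\end{theorem}
\begin{proof}
A \emph{$t$-cover} of $\F$ is a set that shares at least $t$ edges with every member, and we again call it small if it has fewer than $k$ edges. If $S$ is not a $t$-cover, then some $m\in\F$ has $|m\cap S|<t$, and every member of $\F\res{S}$ contains one of the at most $n$ edges of $m\setminus S$. With this as the branching step, the proof of Lemma~\ref{lem:branch} shows that all but at most $R$ members of $\F$ contain a small $t$-cover.

Since $|\F|>R$ by~\eqref{eq:R}, a small $t$-cover exists. As $k^{t+1}=o(n)$, one of its $t$-element subsets $T$ satisfies
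\[
|\F\res{T}|\geq|\F|/k^t>k(2n-2t-3)!!.
\]
In particular, $T$ is a matching. Every small $t$-cover $C$ contains $T$. Otherwise, each member of $\F\res{T}$ would contain an edge of $C\setminus T$, and~\eqref{eq:count} would contradict the last inequality. Hence $|\F\setminus\F\res{T}|\leq R$.

Suppose that some $m\in\F$ does not contain $T$. Extend the edges of $m$ that avoid the vertex set $V(T)$ to a perfect matching of $K_{2n}-V(T)$. Adding $T$ to any of its $D_{2(n-t)}$ derangements gives a perfect matching that shares fewer than $t$ edges with $m$, and so is not in $\F$. By~\eqref{eq:der} and~\eqref{eq:R},
\[
|\F|\leq(2n-2t-1)!!-D_{2(n-t)}+R=(1-1/\sqrt{e}+o(1))(2n-2t-1)!!,
\]
which is impossible for $n>n(t,\epsilon)$.
\end{proof}

\end{document}
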